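\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\bXi}{{\bm{\Xi}}}
\newcommand{\bzeta}{{\bm{\zeta}}}
\newcommand{\dto}{\stackrel{d}{\to}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

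\title{\bf Short proofs for stick-breaking processes\\
with exchangeable length variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gil-Leyva and Mena determined when a stick-breaking process with exchangeable
length variables is proper, gave a condition for its support to be full, and
obtained Dirichlet and Geometric priors as limits. We derive these results from
de Finetti's theorem and one truncation inequality. Full support follows by
placing Geometric weights on a periodic sequence of atoms, so the support
criterion of Bissiri and Ongaro is not needed. The two limits governed by the
tie probability follow from the law of total variance. The arguments work under
weaker hypotheses than the original ones.
\end{abstract}

\section{Introduction}

A Bayesian non-parametric prior is expected to give positive mass to every
neighbourhood of any distribution that might have generated the data. The
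Dirichlet process \citep{F73} has this property, called full support, and it is
among the first things to check for any alternative. Many alternatives are
species sampling processes \citep{P06}, that is, random probability measures
\begin{equation}\label{eq:ssp}
\bmu=\sum_{j\ge1}\bw_j\delta_{\bxi_j}+\Big(1-\sum_{j\ge1}\bw_j\Big)\mu_0 ,
\end{equation}
where the atoms $\bXi=(\bxi_j)_{j\ge1}$ are i.i.d.\ from a diffuse base measure
$\mu_0$ and independent of the weights $\bW=(\bw_j)_{j\ge1}$. The process is
proper if its weights add up to one almost surely. In the stick-breaking
construction, written $\bW=\SB[\bV]$, one takes $[0,1]$-valued length variables
$\bV=(\bv_i)_{i\ge1}$ and sets
\begin{equation}\label{eq:sb}
\bw_j=\bv_j\prod_{i<j}(1-\bv_i),\qquad j\ge1 .
\end{equation}
Independent $\Be(1,\theta)$ length variables give the Dirichlet process
\citep{S94}, and identical ones give the Geometric process \citep{FMW10}.

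\cite{GM} brought both models into a single class by letting $\bV$ be any
exchangeable sequence. Their main results are Theorem 3.1, on properness and
full support, and Theorem 3.3 with its Corollary 4.2, on Dirichlet and Geometric
limits (we follow the numbering of the arXiv version). Their proof of full
support checks a condition on $\bV$ and leaves the approximation of an arbitrary
probability measure to the proof of Proposition 7 in \cite{BO14}. The latter
paper characterizes full support for species sampling priors in general, and it
remains the usual tool: \cite{MMNR26} invoke its criterion, and \cite{GLMP26}
give a condition of the same type for Markov length variables. \cite{H26} treats
the support directly when the length variables are i.i.d.\ with support $[0,1]$.
As for the limits, \cite{GM} use a Skorokhod construction for each of the two
cases, continuity lemmas on the infinite simplex in the line of \cite{GMN20},
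and, when the tie probability tends to one, an analysis of ranked weights
followed by a further coupling.

Here we prove all three results with textbook tools only. The main
simplification concerns the support. Geometric weights with a small parameter,
placed on a list of $k$ atoms that repeats periodically, give each entry of the
list a mass close to $1/k$. Thus one explicit formula approximates every
empirical measure, and exchangeability makes every neighbourhood of such a
configuration possible. A single continuity lemma then yields both the support
theorem and the limit theorem. For the tie probability, the limit at one is read
off from the same variance computation as the limit at zero.

We have not found the periodic argument, or this use of the law of total
variance, in earlier work on these priors. The other ingredients are known.
The properness argument, the use of Jensen's inequality, and the plan of passing
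from $\bV$ to $\bmu$ by continuous mapping are those of \cite{GM}, and
Lemma~\ref{lem:cont} is a variant of their Lemma B.2 that allows improper
weights. Truncating the series \eqref{eq:ssp} and approximating by finitely
supported measures are standard devices \citep[see][]{GvdV17}. That exchangeable
sequences converge when their directing measures do is classical
\citep[Chapter 3]{K05}.

Section~\ref{sec:pre} fixes notation and lists the facts we quote.
Section~\ref{sec:esb} states the results for general exchangeable length
variables, and Section~\ref{sec:tie} specializes them to length variables driven
by a species sampling process. Section~\ref{sec:ex} gives examples. The appendix
contains the proofs.

\section{Preliminaries}\label{sec:pre}

Let $S$ be a Polish space and $\cP(S)$ the space of its Borel probability
measures, with the weak topology. We write $P(f)=\int f\,dP$, and countable
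products carry the product topology. The support of a probability measure on a
Polish space consists of the points all of whose open neighbourhoods have
positive mass. It is closed and has mass one. If $S_0$ is the support of
$\mu_0$, then $\bmu$ lies almost surely in the closed set
$\{P\in\cP(S):P(S_0)=1\}$. We say that $\bmu$ has \emph{full support} if this
set is the support of its law. For $S_0=S$ the set is all of $\cP(S)$.

By de Finetti's theorem, an exchangeable sequence $\bV$ is conditionally i.i.d.\
given a random probability measure $\bnu$ on $[0,1]$, its directing measure.
Hence, for bounded measurable $g_1,\dots,g_m$,
\begin{equation}\label{eq:dF}
\Esp\Big[\prod_{i=1}^m g_i(\bv_i)\Big]=\Esp\Big[\prod_{i=1}^m\bnu(g_i)\Big].
\end{equation}

As in \cite{GM}, we say that $\bnu^{(n)}$ converges \emph{weakly in
distribution} to $\bnu$ if $\bnu^{(n)}(g)\dto\bnu(g)$ for every bounded
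continuous $g$. Since $\bnu^{(n)}(g)$ is linear in $g$, the Cram\'er--Wold
device makes this convergence joint over finitely many functions. Convergence in
distribution as random elements of the space of probability measures clearly
implies weak convergence in distribution. We use two textbook facts about random
elements of separable metric spaces \citep[Theorems 4.29 and 4.27]{K02}.
\begin{itemize}
\item[(F1)] In a countable product, $\bz^{(n)}\dto\bz$ provided that
$\Esp[\phi(\bz^{(n)})]\to\Esp[\phi(\bz)]$ for every finite product $\phi$ of
bounded continuous functions of single coordinates.
\item[(F2)] If $\bz^{(n)}\dto\bz$ and a Borel map $H$ is almost surely
continuous at $\bz$, then $H(\bz^{(n)})\dto H(\bz)$.
\end{itemize}
Finally, if the $\bv_i$ are i.i.d.\ $\Be(1,\theta)$, then $\bmu$ is a Dirichlet
process with total mass $\theta$ and base measure $\mu_0$ \citep{S94}, and $\bW$
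has the same law as its size-biased permutation \citep{P96}. These two facts
serve only to name one of the limits.

\section{Exchangeable length variables}\label{sec:esb}

An exchangeable stick-breaking process (ESB) is a random measure given by
\eqref{eq:ssp} and \eqref{eq:sb} with $\bV$ exchangeable. The law of
$(\bW,\bmu)$ depends only on $\mu_0$ and the law of $\bW$, so we may take $\bXi$
independent of $\bV$. The first result contains Theorem 3.1 of \cite{GM}.

\begin{theo}\label{theo:main}
Let $\bmu$ be an ESB whose length variables have directing measure $\bnu$, and
put $\nu_0=\Esp[\bnu]$.
\begin{itemize}
\item[i)] If the support of $\nu_0$ contains arbitrarily small positive numbers,
then $\bmu$ has full support. In particular, this holds if the support of
$\nu_0$ contains an interval $(0,\varepsilon)$.
\item[ii)] $\bmu$ is proper if and only if $\bnu(\{0\})<1$ almost surely.
\end{itemize}
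\end{theo}

Part (i) does not assume that $\bmu$ is proper, and its condition is also
necessary (Remark~\ref{rem:nec}). The next result contains Theorem 3.3 of
\cite{GM}. Allowing a general limit $\bnu$ lets one argument cover both of their
cases.

\begin{theo}\label{theo:lim}
Let $\bmu,\bmu^{(1)},\bmu^{(2)},\dots$ be ESBs with base measures
$\mu_0,\mu_0^{(n)}$, directing measures $\bnu,\bnu^{(n)}$ and weights
$\bW,\bW^{(n)}$. Suppose that $\mu_0^{(n)}\to\mu_0$ weakly, that
$\bnu^{(n)}\to\bnu$ weakly in distribution, and that $\bnu(\{0\})<1$ almost
surely. Then
\[
\big(\bW^{(n)},\bmu^{(n)}\big)\dto(\bW,\bmu)
\quad\text{in }[0,1]^{\N}\times\cP(S).
\]
In particular, this applies in the following two cases.
\begin{itemize}
\item[i)] $\bnu=\nu_0\ne\delta_0$ is deterministic. Then $\bmu$ has i.i.d.\
length variables with law $\nu_0$. For $\nu_0=\Be(1,\theta)$ it is a Dirichlet
process with total mass $\theta$, and $\bW$ is distributed as its size-biased
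permuted weights.
\item[ii)] $\bnu=\delta_{\bv}$, where $\bv\sim\nu_0$ and $\nu_0(\{0\})=0$. Then
$\bmu$ is a Geometric process with length variable $\bv$, and $\bW$ lists its
weights in decreasing order.
\end{itemize}
\end{theo}

\section{Length variables driven by a species sampling process}\label{sec:tie}

Now let $\bnu$ itself be a species sampling process on $[0,1]$, with diffuse base
measure $\nu_0$, atoms $(\bzeta_l)_{l\ge1}$ and weights $(\bp_l)_{l\ge1}$. Then
$\Esp[\bnu]=\nu_0$, so $\bnu(\{0\})=0$ almost surely and the ESB is proper. The
tie probability is
\[
\rho=\Prob[\bv_1=\bv_2]=\Esp\Big[\sum_{l\ge1}\bp_l^2\Big].
\]
It splits the variance of any function of $\bv_1$ into two parts, which measure
how far $\bnu$ is from $\nu_0$ and from a point mass.

\begin{lem}\label{lem:var}
Let $g$ be bounded and measurable, and put $\sigma^2=\nu_0(g^2)-\nu_0(g)^2$. Then
\[
\Esp\big[\{\bnu(g)-\nu_0(g)\}^2\big]=\rho\,\sigma^2,
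\qquad
\Esp\big[\{\bnu(g)-g(\bv_1)\}^2\big]=(1-\rho)\,\sigma^2 .
\]
\end{lem}

The first identity is well known \citep[e.g.][Lemma C.4]{GM}. The second replaces
the analysis of ranked weights in their Theorem C.5. Together they give their
Corollary 4.2.

\begin{cor}\label{cor:tie}
Let $\bmu^{(n)}$ be an ESB with base measure $\mu_0^{(n)}$, whose length
variables are driven by a species sampling process $\bnu^{(n)}$ with base measure
$\nu_0^{(n)}$ and tie probability $\rho^{(n)}$. Suppose that
$\mu_0^{(n)}\to\mu_0$ and $\nu_0^{(n)}\to\nu_0$ weakly, with both limits diffuse.
\begin{itemize}
\item[i)] If $\rho^{(n)}\to0$, then $(\bW^{(n)},\bmu^{(n)})$ converges as in
Theorem~\ref{theo:lim}\,(i).
\item[ii)] If $\rho^{(n)}\to1$, then $(\bW^{(n)},\bmu^{(n)})$ converges as in
Theorem~\ref{theo:lim}\,(ii).
\end{itemize}
\end{cor}

\section{Examples}\label{sec:ex}

If $\bnu$ is a Dirichlet process with total mass $\beta$ and base measure
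$\Be(1,\theta)$, then $\rho=1/(1+\beta)$. The ESB is proper and has full support.
It tends to a Dirichlet process as $\beta\to\infty$ and to a Geometric process as
$\beta\to0$.

Theorem~\ref{theo:main}\,(i) also covers discrete marginals. For instance, any
ESB with $\Prob[\bv_1=1/k]>0$ for infinitely many $k\in\N$ has full support, even
if the support of $\nu_0$ contains no interval.

The condition on the limit in Theorem~\ref{theo:lim} cannot be dropped. For
$\bnu^{(n)}=(1-n^{-1})\delta_0+n^{-1}\delta_1$ and a fixed base measure $\mu_0$,
every $\bmu^{(n)}$ is a point mass at a draw from $\mu_0$. Yet
$\bnu^{(n)}\to\delta_0$, and the ESB directed by $\delta_0$ is $\mu_0$ itself.

\section{Final comments}

In the support proof, exchangeability is used only to show that
$\bv_1,\dots,\bv_m$ can all fall near a given point $t$. The same proof therefore
gives full support for any length variables whose joint law has $(t,t,\dots)$ in
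its support for arbitrarily small $t>0$. We have not revisited the formulae of
\cite{GM} for the order of consecutive weights and for the allocation variables,
which are direct computations and do not depend on the results above.

\appendix

\section{Continuity of the stick-breaking map}

For $V=(v_i)_{i\ge1}\in[0,1]^{\N}$, let $(w_j)_{j\ge1}=\SB[V]$ and
\[
r_m(V)=\prod_{i\le m}(1-v_i)=1-\sum_{j\le m}w_j,
\qquad r_\infty(V)=\lim_{m\to\infty}r_m(V).
\]
For $z=(V,X,\lambda)\in[0,1]^{\N}\times S^{\N}\times\cP(S)$, with
$X=(x_j)_{j\ge1}$, define
\[
\Psi_z=\sum_{j\ge1}w_j\delta_{x_j}+r_\infty(V)\,\lambda ,
\]
so that $\bmu=\Psi_{(\bV,\bXi,\mu_0)}$. The map $z\mapsto\Psi_z$ is Borel, being
the pointwise limit of the continuous maps
$z\mapsto\sum_{j\le m}w_j\delta_{x_j}+r_m(V)\lambda$.

\begin{lem}\label{lem:cont}
The map $z\mapsto\Psi_z$ is continuous at every point with $r_\infty(V)=0$.
\end{lem}

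\begin{proof}
Let $f$ be continuous with $|f|\le1$. Removing the first $m$ terms from $\Psi_z$
leaves a non-negative measure of mass $r_m(V)$, so for every $z$,
\[
\Big|\Psi_z(f)-\sum_{j\le m}w_jf(x_j)\Big|\le r_m(V).
\]
Both the finite sum and $r_m$ are continuous in $z$. Hence $z_n\to z$ implies
$\limsup_n|\Psi_{z_n}(f)-\Psi_z(f)|\le2r_m(V)$. Now let $m\to\infty$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}
(i) Let $P(S_0)=1$, and consider a basic open neighbourhood
$G=\{Q:|Q(f_i)-P(f_i)|<\eta,\ i\le l\}$ of $P$, where the $f_i$ are bounded and
continuous. We must show that $\Prob[\bmu\in G]>0$.

By the law of large numbers for a sample from $P$, there are
$y_1,\dots,y_k\in S_0$ with $k^{-1}\sum_{i\le k}\delta_{y_i}\in G$. Extend them to
a sequence $Y$ by $y_{j+k}=y_j$, and put $z_t=((t,t,\dots),Y,\mu_0)$ for
$0<t<1$. Summing the geometric series gives
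\[
\Psi_{z_t}=\sum_{j\ge1}t(1-t)^{j-1}\delta_{y_j}
=\frac{\sum_{i\le k}(1-t)^{i-1}\delta_{y_i}}{\sum_{i\le k}(1-t)^{i-1}}
\;\longrightarrow\;\frac1k\sum_{i\le k}\delta_{y_i}
\qquad\text{as }t\downarrow0 .
\]
So we can fix $t\in(0,1)$ in the support of $\nu_0$ with $\Psi_{z_t}\in G$.

By Lemma~\ref{lem:cont} at $z_t$, there are $m\ge1$ and open neighbourhoods $I$
of $t$ and $O_j$ of $y_j$ such that $\bmu\in G$ whenever $\bv_j\in I$ and
$\bxi_j\in O_j$ for all $j\le m$. By independence, \eqref{eq:dF} and Jensen's
inequality,
\[
\Prob[\bmu\in G]\ge\Esp\big[\bnu(I)^m\big]\prod_{j\le m}\mu_0(O_j)
\ge\nu_0(I)^m\prod_{j\le m}\mu_0(O_j)>0 .
\]

(ii) Let $\bar{\bv}=\int v\,\bnu(dv)$. By \eqref{eq:dF},
$\Esp[r_m(\bV)]=\Esp[(1-\bar{\bv})^m]$, and bounded convergence gives
\[
\Esp[r_\infty(\bV)]=\Prob[\bar{\bv}=0]=\Prob[\bnu(\{0\})=1].
\]
The left side vanishes exactly when $\bmu$ is proper.
\end{proof}

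\begin{rem}\label{rem:nec}
If the condition in (i) fails, then $\nu_0((0,a))=0$ for some $a\in(0,1)$. The
first non-zero length variable, if there is one, equals its own weight. So almost
surely either $\bmu=\mu_0$ or $\bmu$ has an atom of mass at least $a$. Since
$\mu_0$ is diffuse, we can choose $k>1/a$ distinct points of $S_0$, with disjoint
open neighbourhoods $O_1,\dots,O_k$. The open set
\[
G=\big\{Q\ne\mu_0:\ Q(O_i)>(1-a)/(k-1)\text{ for all }i\le k\big\}
\]
contains the uniform distribution on these points. Every point of $S$ lies
outside at least $k-1$ of the $O_i$, so all atoms of any $Q\in G$ have mass less
than $a$. Thus $\Prob[\bmu\in G]=0$, and the support is not full.
\end{rem}

\subsection{Proof of Theorem \ref{theo:lim}}

\begin{proof}
Put $\bz^{(n)}=(\bV^{(n)},\bXi^{(n)},\mu_0^{(n)})$ and $\bz=(\bV,\bXi,\mu_0)$.
For bounded continuous functions $g_i$, $f_i$ and $h$, independence and
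\eqref{eq:dF} give
\[
\Esp\Big[h\big(\mu_0^{(n)}\big)\prod_{i\le m}g_i\big(\bv_i^{(n)}\big)
f_i\big(\bxi_i^{(n)}\big)\Big]
=h\big(\mu_0^{(n)}\big)\,\Esp\Big[\prod_{i\le m}\bnu^{(n)}(g_i)\Big]
\prod_{i\le m}\mu_0^{(n)}(f_i).
\]
The variables $\bnu^{(n)}(g_i)$ are uniformly bounded and converge jointly in
distribution, so the right side tends to the corresponding expression for $\bz$.
Thus $\bz^{(n)}\dto\bz$ by (F1). By Theorem~\ref{theo:main}\,(ii) and
Lemma~\ref{lem:cont}, the map $z\mapsto(\SB[V],\Psi_z)$ is almost surely
continuous at $\bz$, and (F2) gives the stated convergence.

In case (i) the $\bv_i$ are i.i.d.\ from $\nu_0$, and the statements for
$\Be(1,\theta)$ are those quoted in Section~\ref{sec:pre}. In case (ii) all the
$\bv_i$ equal $\bv$, so $\bw_j=\bv(1-\bv)^{j-1}$, which is non-increasing in $j$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:var}}

\begin{proof}
We have $\bnu(g)-\nu_0(g)=\sum_{l}\bp_l\{g(\bzeta_l)-\nu_0(g)\}$. Given the
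weights, the summands are independent and centred, with variances
$\bp_l^2\sigma^2$. This proves the first identity. Since
$\bnu(g)=\Esp[g(\bv_1)\mid\bnu]$, the law of total variance reads
\[
\sigma^2=\Var\big(g(\bv_1)\big)
=\Var\big(\bnu(g)\big)+\Esp\big[\{g(\bv_1)-\bnu(g)\}^2\big],
\]
and the second identity follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:tie}}

\begin{proof}
Let $g$ be continuous on $[0,1]$ and let $\bv\sim\nu_0$. We apply
Lemma~\ref{lem:var} to $\bnu^{(n)}$, noting that $\sigma^2\le\sup g^2$ for every
$n$. If $\rho^{(n)}\to0$, then $\bnu^{(n)}(g)-\nu_0^{(n)}(g)\to0$ in $L^2$, so
$\bnu^{(n)}(g)\dto\nu_0(g)$. If $\rho^{(n)}\to1$, then
$\bnu^{(n)}(g)-g(\bv_1^{(n)})\to0$ in $L^2$. As $\bv_1^{(n)}\sim\nu_0^{(n)}$,
this gives $\bnu^{(n)}(g)\dto g(\bv)=\delta_{\bv}(g)$. In both cases
Theorem~\ref{theo:lim} applies, because $\nu_0(\{0\})=0$.
\end{proof}

\end{document}
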